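\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\hr}{\hat r}
\newcommand{\hq}{\hat q}
\newcommand{\hh}{\hat h}
\newcommand{\1}{\mathbf{1}}

\title{The smoothness threshold for root-$n$ estimation of the response density in nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y=r(X)+\ve$, where $X$ has an arbitrary distribution on $[0,1]^d$ and is independent of $\ve$. Suppose that $r$ has H\"older smoothness $s$, the error density has H\"older smoothness $\beta$, and $r(X)$ has a square-integrable density. We show that the density of $Y$ can be estimated at the parametric rate if and only if $2(\beta-1)s\ge d$, and we find the minimax exponent for all $\beta\ge1$, $s>0$ and $d$. The estimator is a convolution estimator corrected by Appell polynomials of the residuals. When $2(\beta-1)s>d$, it obeys a functional central limit theorem in $C_0(\R)$ whenever the limiting Gaussian process has paths in that space. The regression function need not be monotone or differentiable.
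\end{abstract}

\section{Introduction}

The density of a sum of two independent random variables can often be estimated at the rate $n^{-1/2}$ if the summands are observed separately. The response in a regression model is such a sum, but its summands must be recovered with the help of an estimated regression function. We determine when the parametric rate survives this step, and which rate remains when it does not.

We observe $n$ independent copies $(X_j,Y_j)$ of $(X,Y)$, where $Y=r(X)+\ve$. The covariate $X$ has distribution $G$ on $[0,1]^d$ and is independent of $\ve$. Fix $s>0$ and $\beta\ge1$. Write $\beta=m+\theta$ with an integer $m$ and $0<\theta\le1$, and put $\bar m=\max(m,1)$. The H\"older norm $\|\cdot\|_{C^t}$ is the maximum of the sup-norms of the derivatives of order less than $t$ and of the H\"older constants, with exponent $t+1-\lceil t\rceil$, of those of order $\lceil t\rceil-1$. Our assumptions are as follows.
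\begin{enumerate}
\item[(F)] The error has mean zero, $E|\ve|^{2\bar m}\le L$, and its density $f$ satisfies $\|f\|_{C^\beta}\le L$.
\item[(R)] The regression function satisfies $\|r\|_{C^s}\le L$.
\item[(Q)] The variable $r(X)$ has a density $q$ with $\|q\|_2\le L$.
\end{enumerate}
Let $\cP$ be the resulting model. There is no further condition on $G$.

We want to estimate the response density $h=f*q$. A kernel estimator based on the responses has the rate $n^{-\beta/(2\beta+1)}$. We show that the minimax exponent for estimating $h$ at a point is
\begin{equation}\label{kappa}
\kappa=\min\Big\{\frac12,\ \max\Big(\frac{\beta}{2\beta+1},\frac{\beta s}{2s+d}\Big)\Big\}.
\end{equation}
That is, the rate $n^{-\kappa}$ is attained, and $n^{-\kappa-\epsilon}$ is not attainable for any $\epsilon>0$. In particular, root-$n$ estimation is possible if and only if
\begin{equation}\label{thr}
2(\beta-1)s\ge d.
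\end{equation}
Thus a sufficiently smooth error density compensates for any roughness of $r$ and for any dimension.

Section~\ref{est} introduces the estimator and gives its rate. Section~\ref{clt} contains the functional central limit theorem, and Section~\ref{low} the lower bounds. The regression smoother is constructed in Section~\ref{pilot}. The remaining proofs are in Sections~\ref{p1}--\ref{p4}.

Convolution estimators originate with Frees \cite{F}; see Gin\'e and Mason \cite{GM} for functional limit theorems. For nonparametric regression they were studied by St\o ve and Tj\o stheim \cite{ST} and by Escanciano and Jacho-Ch\'avez \cite{EJ}. The latter admit several covariates and assume that $q$ is bounded and Lipschitz. The closest work is Schick and Wefelmeyer \cite{SW}. Their Theorem~2 is a functional central limit theorem for $d=1$ and $\beta=s=2$. It assumes $r'>0$, a design density of bounded variation that is bounded away from zero, and an error moment of order above $8/3$. For $\beta=2$ we obtain the same limit with two moments, any $s>d/2$ and any design, under a condition on $q$ that is also necessary. Related regression models are treated in \cite{M,LT,FLF}, and root-$n$ estimators of the marginal density and its derivative in \cite{ZH}. We know of no earlier minimax lower bound for this problem.

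Several tools are borrowed. Jin, Mackey and Syrgkanis \cite{JMS}, following \cite{MSZ}, use polynomials built from residual cumulants to make treatment effect estimators insensitive to regression errors. These are the Appell polynomials used below. Our smoother rests on the barycentric spanners of Awerbuch and Kleinberg \cite{AK}. That smoothing can yield a limit theorem for pregaussian classes is known from Gin\'e and Nickl \cite{GN}. The lower bound combines correlated sign priors, as in Robins \emph{et al.} \cite{RTLV}, with moment matching, as in \cite{LNS,WBCL,AL}. For estimating a constant conditional variance, the root-$n$ threshold is $s=d/4$; see Aronow and Lopatto \cite{AL}. By (\ref{thr}), there is no such barrier for $h$.

Some questions remain. When $\kappa<1/2$, we determine the exponent but not factors of order $n^{o(1)}$. For $\beta<1$ we show only that the parametric rate is impossible. We do not treat adaptation, or efficiency, which is obtained in \cite{SW} under the assumptions listed above.

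\section{A corrected convolution estimator}\label{est}

Throughout, $\|\cdot\|$ is the sup-norm and $C$ is a generic constant. Split the data into a pilot sample of size $n_0$ and two further samples of size $N=\lfloor(n-n_0)/2\rfloor$. Averages over the latter two are denoted by $\PP_1$ and $\PP_2$. Put $\delta=n_0^{-1/(2+\gamma)}$. We use two choices of $\gamma$, $n_0$ and a bandwidth $b$, the second of which requires $d/s<2\beta-2$:
\begin{enumerate}
\item[(T1)] $\gamma=\max(d/s,2\beta-2)$, $\ n_0=\lfloor n/3\rfloor$, $\ \delta\le b<2\delta$;
\item[(T2)] $\max(d/s,2m-2)<\gamma<2\beta-2$, $\ n_0=\lfloor n/\log n\rfloor$, $\ b\asymp n^{-1/(2\beta)}/\log n$.
\end{enumerate}
In both cases, for large $n$,
\begin{equation}\label{tune}
2+\gamma>2\bar m\ge\beta,\qquad \delta\le b,\qquad n\delta^{2m}\ge1.
\end{equation}
We call the case $\theta\le1/2$, $\gamma<2m-1$ \emph{exceptional}. It does not occur for integer $\beta$. In this case we need a second bandwidth $c\asymp n^{-1/(2m+1)}\log n$. Otherwise we set $c=b$. Both $b$ and $c$ are taken to be powers of two.

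From the pilot sample we construct in Section~\ref{pilot} an estimator $\hr$ with $|\hr|\le L$, and a function $\tau$ that measures its local accuracy. The values of $\tau$ are powers of two, at most one, and typically of order at most $\delta$. Set
\[
\Delta=r-\hr,\qquad \he=Y-\hr(X)=\ve+\Delta(X),\qquad B(x)=\max(b,\tau(x)).
\]
Given the pilot sample, $\he$ has the density $\bar f=\int f(\cdot-\Delta)\,dG$, and $\|\bar f\|_{C^\beta}\le L$.

The \emph{Appell polynomials} of a random variable $\xi$ are the coefficients of $t^k/k!$, $k\le m$, in the formal power series $e^{tz}/E e^{t\xi}$. The first three are $1$, $z-E\xi$ and $(z-E\xi)^2-\operatorname{Var}\xi$. Let $A_k^0$, $A_k$ and $P_k$ be those of $\ve$, $\he$ and $\Delta(X)$, given the pilot sample. Let $\hat A_k$ be those of the empirical distribution of the residuals in the first sample. Independence of $\ve$ and $X$ gives
\begin{equation}\label{app}
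E[A_k(\he)\mid X]=P_k(\Delta(X)).
\end{equation}
We shall see that $\sum_k(-1)^kP_k(z)\bar f^{(k)}/k!$ approximates the translate $f(\cdot-z)$ to order $\beta$. By (\ref{app}), the coefficients in this approximation can be estimated without separating $\ve$ from $\Delta(X)$.

Let $K$ be an infinitely differentiable kernel supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,m$. Write $K_\lambda=K(\cdot/\lambda)/\lambda$. Put $B_k=B$ for $k<m$ and $B_m=\max(B,c)$, and define
\[
\Phi_k(x,z)=\frac{(-1)^k}{k!}K^{(k)}_{B_k(x)}(z-\hr(x)),\qquad
\hq_0(z)=\sum_{k=0}^m\PP_1\big[\hat A_k(\he)\Phi_k(X,z)\big].
\]
Let $\hq=\hq_0+\hq_*$. The term $\hq_*$ is zero unless we are in the exceptional case, where it is given by (\ref{qstar}). Set
\[
\hh_{12}(y)=\PP_2\,\hq(y-\he),\qquad \hh=(\hh_{12}+\hh_{21})/2,
\]
where $\hh_{21}$ is obtained by exchanging the two samples. The term $k=0$ alone gives a split-sample version of the usual convolution estimator.

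Let $\bar q_0=\sum_k\int P_k(\Delta(x))\Phi_k(x,\cdot)\,G(dx)$. Let $\bar q$ be the same expression with $B$ in place of $B_m$, and put $\bar q_*=\bar q-\bar q_0$. With $U=\hh_{12}-\bar f*\hq$ we have
\begin{equation}\label{dec}
\hh_{12}-h=U+\bar f*(\hq_0-\bar q_0)+\bar f*(\hq_*-\bar q_*)+(\bar f*\bar q-h).
\end{equation}
Write $q_b=q*K_b$ and $\|w\|_q^2=\int w^2q(r)\,dG$, so that $\|1\|_q=\|q\|_2$. Put
\[
\Omega_n^2=E\|(\tau+\delta)/B\|_q^2,\qquad
t_n=\Omega_n+\delta/b+n^{-1/2}c^{-m-1/2}+n^{-1/2}b^{1/2-m}.
\]
Sections~\ref{p1} and~\ref{p2} establish the following statements under (T1) or (T2), uniformly over $\cP$ and $y$:
\begin{gather}
\|\bar f*\bar q-h\|=O_p(b^\beta),\label{e1}\\
\bar f*(\hq_0-\bar q_0)(y)=O_p(n^{-1/2}),\label{e2}\\
\|\hq_0-q_b\|_2=O_p(t_n),\label{e3}\\
\|\hq_*\|_2=O_p(t_n),\qquad \|\bar f*(\hq_*-\bar q_*)\|=O_p(b^\beta)+o_p(n^{-1/2}).\label{e4}
\end{gather}
Under (T1) the sequence $t_n$ is bounded. Indeed, $\Omega_n\le2L$, and $2+\gamma\ge2m+1$ outside the exceptional case. Given the pilot sample and the first sample, $U(y)$ is centered with variance at most $L\|\hq\|_2^2/N$. Hence (\ref{dec}) yields our first result.

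\begin{theorem}\label{t1}
Suppose {\rm(F)}, {\rm(R)} and {\rm(Q)} hold, and use {\rm(T1)}. Then, uniformly over $\cP$ and $y\in\R$,
\[
\hh(y)-h(y)=O_p\big(n^{-1/2}+n^{-\beta s/(2s+d)}\big).
\]
Thus the rate $n^{-\kappa}$ is attained by $\hh$ if $(2\beta-1)s\ge d$, and by the ordinary kernel estimator otherwise.
\end{theorem}

\section{Functional central limit theorem}\label{clt}

Now fix a distribution in $\cP$, assume $2(\beta-1)s>d$, and use (T2). Let $C_0(\R)$ be the space of continuous functions vanishing at infinity, with the sup-norm. Define
\[
I_y=\sum_{k=0}^m\frac{(-1)^k}{k!}A_k^0(\ve)\big(f^{(k)}(y-r(X))-h^{(k)}(y)\big),\qquad
J_y=q_b(y-\ve)-Eq_b(y-\ve),
\]
and let $H_1(y)$ and $H_2(y)$ be the averages of $I_y$ and $J_y$ over the $2N$ observations outside the pilot sample. Since $E[I_y\mid\ve]=0$, these averages are uncorrelated. Their asymptotic covariance functions are
\[
\Gamma_1(y,y')=E[I_yI_{y'}],\qquad \Gamma_2(y,y')=\operatorname{Cov}(q(y-\ve),q(y'-\ve)).
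\]
We need the limit process to exist.
\begin{enumerate}
\item[(Z)] There is a centered Gaussian process $Z$ with covariance function $\Gamma_2$ and paths in $C_0(\R)$.
\end{enumerate}
In Section~\ref{p3} we show that $n^{1/2}H_1$ is tight in $C_0(\R)$ and that
\begin{equation}\label{e5}
\sup_y|\bar f*(\hq_0-\bar q_0)(y)-\PP_1I_y|=o_p(n^{-1/2}).
\end{equation}
Under (Z) we also show that $n^{1/2}H_2$ is tight and that
\begin{equation}\label{e6}
\sup_y|U(y)-\PP_2J_y|=o_p(n^{-1/2}).
\end{equation}
The finite-dimensional distributions of $n^{1/2}(H_1+H_2)$ converge because $q_b\to q$ in $L_2$ and $2N/n\to1$. Since $b^\beta=o(n^{-1/2})$, the decomposition (\ref{dec}) gives the sufficiency part of the next theorem. For necessity, note that a Gaussian process with covariance $\Gamma_1+\Gamma_2$ is the sum of independent processes with covariances $\Gamma_1$ and $\Gamma_2$, and that the first has a version in $C_0(\R)$.

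\begin{theorem}\label{t2}
Suppose {\rm(F)}, {\rm(R)} and {\rm(Q)} hold with $2(\beta-1)s>d$, and use {\rm(T2)}. Then $n^{1/2}(\hh-h)$ converges in distribution in $C_0(\R)$ to a centered Gaussian process with covariance function $\Gamma_1+\Gamma_2$ if and only if {\rm(Z)} holds. In this case
\[
\|\hh-h-H_1-H_2\|=o_p(n^{-1/2}).
\]
\end{theorem}

A sufficient condition for (Z) is
\[
\|q(\cdot+t)-q\|_2=O(|\log t|^{-a})\quad\text{as }t\downarrow0,\quad\text{for some }a>1/2.
\]
Indeed, $E(Z(y+t)-Z(y))^2\le L\|q(\cdot+t)-q\|_2^2$, and $EZ^2(y)$ decays polynomially by (\ref{decay}) below. The canonical metric therefore has entropy $O(\eta^{-1/a}+\log(1/\eta))$ at radius $\eta$, and Dudley's theorem applies. This covers densities of bounded variation, and unbounded densities that have finitely many monotone pieces and belong to $L_p$ for some $p>2$.

The assumptions of \cite{SW} imply ours with $\beta=s=2$ and $d=1$. Then $m=1$, and our limit process is the one in their Theorem~2.

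\section{Lower bounds}\label{low}

We first note that (Q) cannot be dropped, even if $r$ and $G$ are known. Suppose $r(X)$ has no square-integrable density. Then $\varphi\mapsto E\varphi(y-r(X))$ is unbounded for the $L_2$-norm on the smooth functions supported in $[y-L-1,y+L+1]$. It remains unbounded under the two continuous constraints $\int\varphi=\int z\varphi(z)\,dz=0$. For normal $f$, the chi-square distance of $f+n^{-1/2}\varphi$ from $f$ is at most $C\|\varphi\|_2^2/n$. Comparing these two error densities rules out uniform root-$n$ consistency.

The next theorem shows that the smoothness requirements are sharp as well. It is proved in Section~\ref{p4}. We estimate $h(0)$; other points are handled by adding a constant to $r$.

\begin{theorem}\label{t3}
Let $\beta\ge1$, $s>0$, $d\ge1$, and let $L$ exceed a constant depending only on these numbers.
\begin{enumerate}
\item[\rm(a)] For every $\epsilon>0$, with the infimum taken over all estimators,
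\[
\liminf_{n\to\infty}\ \inf_{\tilde h}\ \sup_{\cP}\ \Pr\big(|\tilde h-h(0)|>n^{-\kappa-\epsilon}\big)\ge\frac12 .
\]
\item[\rm(b)] If $2(\beta-1)s<d$, there is an $a>0$ such that the same holds with $n^{-1/2+a}$ in place of $n^{-\kappa-\epsilon}$, even if $G$ is required to have a density with values in $[1/2,3/2]$.
\end{enumerate}
Both statements remain true if $G$ is known and $q\le7$.
\end{theorem}

Theorems~\ref{t1} and~\ref{t3} prove (\ref{kappa}) and (\ref{thr}). The model grows as $\beta$ decreases, up to the value of $L$. Hence criterion (\ref{thr}) is also valid for $0<\beta<1$.

\section{Properties of the pilot smoother}\label{pilot}

Let $D$ be the dimension of the space of polynomials on $\R^d$ of degree less than $s$. For $0<u\le1$, call weights $w_i$ attached to points $x_i$ \emph{$u$-local at $x$} if
\begin{itemize}
\item $w_i=0$ whenever $|x_i-x|_\infty>u^{1/s}$, and $\sum|w_i|\le D$;
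\item $\sum w_i\pi(x_i)=\pi(x)$ for all polynomials $\pi$ of degree less than $s$.
\end{itemize}
Taylor's formula then gives $|\sum w_ir(x_i)-r(x)|\le Cu$.

\begin{lemma}\label{peel}
Let $x_1,x_2,\dots$ be finitely many points in $[0,1]^d$, let $0<u\le1$, and let $k$ be a positive integer. There are a set $\mathcal E$ of at most $2^dDku^{-\gamma}$ indices and a matrix $W$ with the following properties. Row $j$ is zero for $j\in\mathcal E$ and $u$-local at $x_j$ otherwise. The entries are bounded by $1/k$ in absolute value, and the absolute column sums by $D$. After reordering the indices, $W$ is strictly lower triangular.
\end{lemma}

\begin{proof}
Partition $[0,1]^d$ into at most $2^du^{-\gamma}$ cubes of side at most $u^{1/s}$, and treat each cube separately. Represent each point by its vector of monomials in $\R^D$. Among these vectors choose a basis of their span with maximal absolute determinant. By Cramer's rule, every vector is a combination of this basis with coefficients in $[-1,1]$. Call the basis the first layer, remove it, and repeat until no points remain. Each layer has at most $D$ points.

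Put the first $k$ layers into $\mathcal E$. For a point in a later layer, average its representations by the $k$ preceding layers. Each point is then used by at most $kD$ others, with weights of absolute value at most $1/k$.
\end{proof}

In particular, the rows of $W$ have squared length at most $D/k$, and its operator norm is at most $D$.

Divide the pilot sample into $2m+5$ groups of nearly equal size. For a group and a point $x$, find the smallest $u\in\{1,1/2,1/4,\dots\}$ for which the covariates of the group carry weights that are $u$-local at $x$ and satisfy $\sum w_i^2\le Du^2$. Take the shortest such vector of weights and form $\sum w_iY_i$. If there is no such $u$, take $u=1$ and the estimate zero. Let $\tau(x)$ be the largest of the $2m+5$ values of $u$. Let $\hr(x)$ be the median of the estimates, truncated to $[-L,L]$.

Given the pilot covariates, the estimates are independent with mean squared errors at most $C\tau^2(x)$. The median has an error above $v\tau(x)$ only if $m+3$ of them do, and this has probability at most $Cv^{-2m-6}$. Hence, for all $x$,
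\begin{equation}\label{r1}
E\big[|\Delta(x)|^{2m+4}\mid\text{pilot covariates}\big]\le C\tau(x)^{2m+4}.
\end{equation}
Next apply Lemma~\ref{peel}, with $u$ a power of two and $k=u^{-2}$, to the covariates of one group together with an independent covariate $X$. At most $Cu^{-2-\gamma}$ of these points fail to have weights of the required kind on the remaining points. Exchangeability gives
\begin{equation}\label{r2}
\Pr(\tau(X)>u)\le Cu^{-2-\gamma}/n_0=C(\delta/u)^{2+\gamma},\qquad u>0.
\end{equation}
Put $\omega=(|\Delta|+\tau+\delta)/B$. From (\ref{tune}), (\ref{r1}), (\ref{r2}) and $(\tau+\delta)/B\le2$ we obtain
\begin{equation}\label{r3}
\int(|\Delta|+\tau)^{2\bar m}\,dG=O_p(\delta^{2\bar m}),\qquad
\|\omega^i\|_q=O_p(\Omega_n),\quad 1\le i\le m+2.
\end{equation}

In Sections~\ref{p1}--\ref{p3} we argue conditionally on the pilot sample. We restrict it to an event, of probability arbitrarily close to one, on which (\ref{r3}) holds with fixed constants. The coefficients of $P_k$ are homogeneous polynomials in the moments of $\Delta(X)$. On this event we therefore have
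\begin{equation}\label{pk}
|P_k(z)|\le C(|z|+\delta)^k,\qquad k\le m.
\end{equation}

The estimator uses $L$ only for truncation. In Theorem~\ref{t2} one may instead truncate at one plus the largest absolute value of the median at $\lceil\log n\rceil$ additional pilot covariates. By (\ref{r1}) and (\ref{r2}), which hold before truncation, this level converges in probability to $1+\operatorname{ess\,sup}|r(X)|$. So (\ref{r3}) and the boundedness of $\hr$ are preserved.

\section{Proof of (\ref{e1})--(\ref{e3})}\label{p1}

Let $\partial$ denote differentiation. If $\varphi$ is a polynomial of degree at most $m$, then $\bar\varphi=\int\varphi(\cdot-\Delta)\,dG$ equals $E[e^{-\Delta(X)\partial}]\varphi$. Substituting $t=-\partial$ in the generating function of the $P_k$ gives
\[
\sum_{k=0}^m\frac{(-1)^k}{k!}P_k(z)\bar\varphi^{(k)}(v)=\varphi(v-z).
\]
Take for $\varphi$ the Taylor polynomial of $f$ at $v$. Then $|(f-\varphi)^{(k)}(v+t)|\le C|t|^{\beta-k}$, and so $|(\bar f-\bar\varphi)^{(k)}(v)|\le C\delta^{\beta-k}$. With (\ref{pk}) we get
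\[
\Big|\sum_{k=0}^m\frac{(-1)^k}{k!}P_k(z)\bar f^{(k)}(v)-f(v-z)\Big|\le C(|z|+\delta)^\beta .
\]
Put $z=\Delta(x)$, convolve in $v$ with $K_{B(x)}$, and evaluate at $y-\hr(x)$. Since $\|f*K_\lambda-f\|\le C\lambda^\beta$, integration over $x$ yields
\[
\|\bar f*\bar q-h\|\le C\int(|\Delta|+\delta+B)^\beta\,dG\le Cb^\beta .
\]
This is (\ref{e1}).

Comparing generating functions gives
\begin{equation}\label{ahat}
\hat A_k-A_k=-\sum_{i<k}\binom ki\,\PP_1[A_{k-i}(\he)]\,\hat A_i .
\end{equation}
For $1\le k\le m$, the variable $A_k(\he)$ is centered with bounded variance. By induction, the coefficients of $\hat A_k-A_k$ are $O_p(n^{-1/2})$. Thus
\begin{equation}\label{rn}
|\hat A_k(z)-A_k(z)|\le R_n(1+|z|)^m,\qquad R_n=O_p(n^{-1/2}).
\end{equation}
We have $\|\bar f*\Phi_k(x,\cdot)\|\le C$ and $\|\Phi_k(x,\cdot)\|_2\le CB_k(x)^{-k-1/2}\le Cn^{1/2}t_n$. Use (\ref{rn}) to replace $\hat A_k$ by $A_k$ in $\hq_0$. By (\ref{app}), the result is an average of independent terms with mean $\bar q_0$. Computing variances gives (\ref{e2}) and $\|\hq_0-\bar q_0\|_2=O_p(t_n)$.

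To compare $\bar q_0$ with $q_b$ we use the following inequality.

\begin{lemma}\label{max}
For measurable functions $w_i\ge0$ and $\lambda_i>0$ on $[0,1]^d$,
\[
\Big\|\sum_i\int\frac{w_i}{\lambda_i}\1\big[|\cdot-r|\le\lambda_i\big]\,dG\Big\|_2\le C\Big\|\sum_iw_i\Big\|_q .
\]
\end{lemma}

\begin{proof}
Integrate the function on the left against $\varphi\ge0$. With $w=\sum w_i$ and the Hardy--Littlewood maximal function $\mathcal M\varphi$, the result is at most
\[
2\int w\,(\mathcal M\varphi)(r)\,dG\le2\|w\|_q\Big(\int\frac{(\mathcal M\varphi)^2(r)}{q(r)}\,dG\Big)^{1/2}\le2\|w\|_q\|\mathcal M\varphi\|_2 .
\]
The claim follows from the maximal inequality $\|\mathcal M\varphi\|_2\le C\|\varphi\|_2$.
\end{proof}

For $k\ge1$, the function $|P_k(\Delta)\Phi_k|$ is bounded by an integrand of this form, with $\lambda_i=(1+\omega)B_k$ and $w_i=C\omega^k(1+\omega)$. So is $|K_B(\cdot-\hr)-K_B(\cdot-r)|$, with $w_i=C\omega(1+\omega)$. Finally, $|K_B(\cdot-r)-K_b(\cdot-r)|$ is bounded by two such integrands with weights $C\1[B>b]\le C\omega$. Thus (\ref{r3}) gives $\|\bar q_0-q_b\|_2\le C\Omega_n$, and (\ref{e3}) follows.

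\section{Construction of $\hq_*$ and proof of (\ref{e4})}\label{p2}

Outside the exceptional case, $\hq_*=\bar q_*=0$. So let $\gamma<2m-1$, which implies $m\ge1$. Here $A_m(\he)$ is too noisy to be used at bandwidths below $c$. We replace one of its factors by an undersmoothed estimate of $\Delta$.

Sums over $\lambda$ run through the powers of two in $[b,c)$. Put
\[
\Psi_\lambda(x,z)=\frac{(-1)^m}{m!}\1[B(x)\le\lambda]\,(K_\lambda-K_{2\lambda})^{(m)}(z-\hr(x)),\qquad\Psi=\sum_\lambda\Psi_\lambda .
\]
By telescoping, $\bar q_*=\int P_m(\Delta)\Psi\,dG$. Since $K_\lambda-K_{2\lambda}$ integrates to zero,
\begin{equation}\label{psi}
\|\bar f*\Psi_\lambda(x,\cdot)\|\le C\lambda^\theta,\qquad \|\Psi_\lambda(x,\cdot)\|_2\le C\lambda^{-m-1/2}.
\end{equation}
Moreover, $|\Psi_\lambda|$ is bounded by an integrand as in Lemma~\ref{max} with weight $C\lambda^{-m}(1+\omega)\1[B\le\lambda]$. Hence
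\begin{equation}\label{psi2}
\Big\|\int|\Psi_\lambda|\,dG\Big\|_2\le C\lambda^{-m},\qquad
\Big\|\int(|\Delta|+\delta)^m\sum_\lambda|\Psi_\lambda|\,dG\Big\|_2\le C\Omega_n .
\end{equation}
Differentiating the generating function with respect to $t$ gives
\begin{equation}\label{rec}
P_m(z)=zP_{m-1}(z)-\sum_{l<m}\binom{m-1}l\nu_lP_{m-1-l}(z),\qquad\nu_l=\int\Delta P_l(\Delta)\,dG .
\end{equation}

For $b\le\lambda\le c$ put
\[
\varrho_\lambda=(b/\lambda)^{3/5},\qquad\sigma_\lambda=\delta\varrho_\lambda^{-1-\gamma/2}=\delta(\lambda/b)^\mu,\qquad\mu=\tfrac35(1+\gamma/2)<m .
\]
By (\ref{tune}), $(c/b)^{m+1/2}\le Cb^{-1/2}(\log n)^{m+1/2}$. So $\delta\le\sigma_\lambda\le1$ for large $n$. Apply Lemma~\ref{peel} to the covariates of the first sample, with $u=\delta\varrho_\lambda$ and $k=\lceil\sigma_\lambda^{-2}\rceil$. Then $|\mathcal E|\le CN\varrho_\lambda^2$.

Set $V_j=\sum_iW_{ji}Y_i-\hr(X_j)$ for $j\notin\mathcal E$, and $V_j=0$ otherwise. Write $\Delta_j=\Delta(X_j)$ and $\zeta_j=\sum_iW_{ji}\ve_i$. Then $V_j=\Delta_j^*+\zeta_j$, where $\Delta_j^*$ depends only on the covariates, and
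\begin{equation}\label{vj}
|\Delta_j^*-\Delta_j|\le C\delta\varrho_\lambda+|\Delta_j|\1[j\in\mathcal E],\qquad
E[\zeta_j^2\mid\text{covariates}]\le C\sigma_\lambda^2,\qquad EV_j^2\le C\sigma_\lambda^2 .
\end{equation}
For $l<m$ let $S_{\lambda,l}(v)=N^{-1}\sum_jv(X_j)V_j\hat A_l(\he_j)$ and $\hat\nu_l=S_{c,l}(1)$. Following (\ref{rec}), we define
\begin{equation}\label{qstar}
\hq_*(z)=\sum_\lambda S_{\lambda,m-1}(\Psi_\lambda(\cdot,z))-\sum_{l<m}\binom{m-1}l\hat\nu_l\,\PP_1\big[\hat A_{m-1-l}(\he)\Psi(X,z)\big].
\end{equation}
We write $S_{\lambda,l}=S^1+S^2+S^3+S^4$ according to
\[
V_j\hat A_l(\he_j)=\Delta_j^*P_l(\Delta_j)+\zeta_jP_l(\Delta_j)+V_j\big(A_l(\he_j)-P_l(\Delta_j)\big)+V_j(\hat A_l-A_l)(\he_j).
\]
Given the covariates, $S^2$ is a linear form in the errors. Since $W$ is strictly triangular, $S^3$ is a sum of martingale differences.

We first prove the second part of (\ref{e4}). For martingale differences $\chi_j$ in $\R^p$ we have Nemirovski's inequality
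\[
E\Big|\sum_j\chi_j\Big|_\infty^2\le C\log(2p)\sum_jE|\chi_j|_\infty^2 .
\]
See \cite{DGVW}; the proof by smoothness of the squared $\ell_t$-norms, $t\ge2$, uses only the martingale property. Let $\{v_y\}$ be a family of functions bounded by $a$ that has an $(a/n)$-net of size $n^C$ in the sup-norm. We claim that
\begin{equation}\label{weak}
E\sup_y\Big|(S^1+S^2+S^3)(v_y)-\int v_y\Delta P_l(\Delta)\,dG\Big|\le Ca\Big(\varrho_\lambda\delta^{l+1}+\sqrt{\frac{\log n}n}\Big),
\end{equation}
and that the logarithm can be omitted for a single function.

Indeed, replacing $\Delta_j^*$ by $\Delta_j$ in $S^1$ costs at most $Ca\varrho_\lambda\delta^{l+1}$. This follows from (\ref{r3}), (\ref{pk}), (\ref{vj}) and the Cauchy--Schwarz inequality on $\mathcal E$. Nemirovski's inequality then applies on the net to the resulting centered average, to $S^3$, and to $S^2$. For $S^2$, the column sums of $W$ show that the coefficient of each $\ve_i$ is at most $Ca/N$. This proves (\ref{weak}). By (\ref{rn}), $\sup_y|S^4(v_y)|$ is at most $aR_n$ times a variable with mean at most $C\sigma_\lambda$.

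Take $v_y(x)=\bar f*\Psi_\lambda(x,\cdot)(y)$ and $a=C\lambda^\theta$. The required net exists because $v_y$ is Lipschitz in $y$ with constant $n^C$, and $\|v_y\|\le n^C/y^2$ by Chebyshev's inequality. Since $\theta<3/5$, we have $\sum_\lambda\lambda^\theta\varrho_\lambda\delta^m\le Cb^\beta$. After convolution with $\bar f$, the first sum in (\ref{qstar}) therefore differs from $\int\Delta P_{m-1}(\Delta)\Psi\,dG$ by
\begin{equation}\label{wk2}
O_p\big(b^\beta+c^\theta\sqrt{\log n/n}\big)
\end{equation}
in the sup-norm. Taking $v=1$ and using $n^{-1/2}\le\delta^m$, we also get
\begin{equation}\label{nu}
\hat\nu_l-\nu_l=O_p(\varrho_c\delta^{l+1}+n^{-1/2}),\qquad\hat\nu_l=O_p(\delta^{l+1}).
\end{equation}
Put $i=m-1-l$ and $\psi_i=\int P_i(\Delta)\Psi\,dG$. By (\ref{psi}), $\|\bar f*\psi_i\|\le Cc^\theta\delta^i$. By Nemirovski's inequality and (\ref{rn}),
\[
\|\bar f*(\PP_1[\hat A_i\Psi]-\psi_i)\|=O_p(c^\theta\sqrt{\log n/n}).
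\]
So the error of the second sum in (\ref{qstar}) is also of order (\ref{wk2}). In view of (\ref{rec}), this proves the second part of (\ref{e4}).

It remains to bound $\|\hq_*\|_2$. Take $l=m-1$ and $v=\Psi_\lambda(\cdot,z)$. The sum over $\lambda$ of the terms $S^1$ is dominated by $C\,\PP_1[(|\Delta|+\delta)^m\sum_\lambda|\Psi_\lambda|]$. By (\ref{psi2}) and a variance bound, this has expected $L_2$-norm at most
\[
C\Omega_n+Cn^{-1/2}\delta^mb^{-m-1/2}\le Ct_n.
\]
By orthogonality, $E\|S^3\|_2\le Cn^{-1/2}\sigma_\lambda\lambda^{-m-1/2}$. If $m\ge2$, the same bound holds for $S^2$, because $W$ has bounded operator norm and $EP_{m-1}^2(\Delta_j)\le C\delta^2$. Also, $\|S^4\|_2$ is at most $R_n$ times a variable with mean at most $C\sigma_\lambda\lambda^{-m-1/2}$. Since $\mu<m$,
\[
\sum_\lambda n^{-1/2}\sigma_\lambda\lambda^{-m-1/2}\le Cn^{-1/2}\delta b^{-m-1/2}\le Ct_n .
\]
If $m=1$, we bound $S^2$ by Minkowski's inequality given the covariates, and use (\ref{vj}) and (\ref{psi2}):
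\[
E\|S^2\|_2\le C\sigma_\lambda E\big\|\PP_1|\Psi_\lambda|\big\|_2\le C\sigma_\lambda(\lambda^{-1}+n^{-1/2}\lambda^{-3/2})\le C\frac\delta b\Big(\frac b\lambda\Big)^{1-\mu}.
\]
The sum of these bounds is at most $C\delta/b\le Ct_n$.

Finally, $\delta^{l+1}\|\psi_{m-1-l}\|_2\le C\Omega_n$ by (\ref{psi2}), and $\|\PP_1[\hat A_i\Psi]-\psi_i\|_2=O_p(n^{-1/2}b^{-m-1/2})$. By (\ref{nu}), the second sum in (\ref{qstar}) has norm $O_p(t_n)$. This completes the proof.

\section{Proof of (\ref{e5}), (\ref{e6}) and tightness}\label{p3}

For $k\le m$ and $\lambda\le1$,
\[
|f^{(k)}(v)|\le|f*K_\lambda^{(k)}(v)|+C\lambda^\theta\le C\lambda^{-m-1}\Pr(|\ve|\ge|v|-1)+C\lambda^\theta .
\]
Taking for $\lambda$ a small negative power of $|v|$ shows that, for some $a>0$,
\begin{equation}\label{decay}
|f^{(k)}(v)|\le C(1+|v|)^{-a}.
\end{equation}

We begin with (\ref{e5}). Set
\[
\varphi_{k,y}(x)=\bar f*\Phi_k(x,\cdot)(y),\qquad\varphi^0_{k,y}(x)=\frac{(-1)^k}{k!}f^{(k)}(y-r(x)).
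\]
As functions of $y$, both are H\"older continuous with exponent $\theta$ and decay as in (\ref{decay}), uniformly in $x$ and $n$. Hence, for $i\le m$, the classes $\{A_i(\he)\varphi_{k,y}(X)\}_y$ and $\{A_i^0(\ve)\varphi^0_{k,y}(X)\}_y$ have $L_2$-bracketing numbers at most $C\eta^{-C}$ at radius $\eta\le1$. The second class is therefore Donsker \cite[Theorem 19.5]{V}, and $n^{1/2}H_1$ is tight in $C_0(\R)$.

The differences between corresponding members of the two classes have the envelope
\[
C|A_i(\he)-A_i^0(\ve)|+C|A_i^0(\ve)|\,\big(c+B(X)+|\Delta(X)|\big)^\theta,
\]
whose $L_2$-norm tends to zero. The expected supremum of an empirical process is at most a constant times the bracketing integral up to the norm of the envelope \cite[Corollary 19.35]{V}. So the two empirical processes differ by $o_p(1)$. Uniformly in $y$, we obtain
\begin{gather*}
(\PP_1-E)[A_k\varphi_{k,y}]=(\PP_1-E)[A_k^0\varphi_{k,y}^0]+o_p(n^{-1/2}),\\
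\PP_1[\hat A_i\varphi_{k,y}]=\1[i=0]\frac{(-1)^k}{k!}h^{(k)}(y)+o_p(1).
\end{gather*}
For $k\ge1$ we also have $\PP_1A_k(\he)=\PP_1A_k^0(\ve)+o_p(n^{-1/2})$. Thus (\ref{ahat}) gives
\[
\PP_1[(\hat A_k-A_k)\varphi_{k,y}]=-\frac{(-1)^k}{k!}h^{(k)}(y)\,\PP_1A_k^0(\ve)+o_p(n^{-1/2}),\qquad k\ge1.
\]
Adding these expansions over $k$ proves (\ref{e5}).

From now on assume (Z). Let $F$ be the error distribution function and $\mathbb F$ its empirical version based on the $2N$ errors. Then $H_2=(\mathbb F-F)*q_b'$. By Koml\'os, Major and Tusn\'ady \cite{KMT}, there are Brownian bridges $\mathbb B_n$ on a suitable probability space with
\[
\|(2N)^{1/2}(\mathbb F-F)-\mathbb B_n\circ F\|=O_p(n^{-1/2}\log n).
\]
Since $\beta>1$, we have $\|q_b'\|_1\le C/b=o(n^{1/2}/\log n)$. So $(2N)^{1/2}H_2$ is uniformly within $o_p(1)$ of $(\mathbb B_n\circ F)*q_b'$. This Gaussian process has the same covariance as $Z*K_b$, which converges uniformly to $Z$. Hence $n^{1/2}H_2$ is tight.

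Next we show that (Z) implies
\begin{equation}\label{tail}
\int q^2\1[q>t]=o(1/\log t),\qquad t\to\infty .
\end{equation}
Let $\xi$ be an independent standard normal variable. The process $Z+\xi h$ is continuous and has the canonical metric
\[
\rho(y,y')^2=\int(q(y-z)-q(y'-z))^2f(z)\,dz.
\]
By Sudakov's theorem \cite[Corollary 3.19]{LT}, each compact interval is covered by $\exp(o(\eta^{-2}))$ balls of $\rho$-radius $\eta$. The density $f$ is bounded away from zero on some interval, and $q$ has compact support. So there are finitely many $y_i$ with
\[
\|q(\cdot+t)-q(\cdot+t')\|_2\le C\max_i\rho(y_i+t,y_i+t'),\qquad t,t'\in[0,1].
\]
It follows that $\exp(o(\eta^{-2}))$ translates of $S=\{|t|\le1:\|q(\cdot+t)-q\|_2\le\eta\}$ cover $[0,1]$. Thus its Lebesgue measure satisfies $|S|\ge\exp(-o(\eta^{-2}))$. The average of $q(\cdot+t)$ over $t\in S$ is bounded by $1/|S|$ and lies within $\eta$ of $q$ in $L_2$. Therefore $\int q^2\1[q>2/|S|]\le4\eta^2$, which gives (\ref{tail}).

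Put $\eta_n=(\delta/b)^{1/2}$, which tends to zero at a polynomial rate. We have $(\tau+\delta)/B\le2\eta_n$ unless $\tau>\eta_nb$, and $\Pr(\tau(X)>\eta_nb)\le C\eta_n^2$ by (\ref{r2}). Splitting according to whether $q(r)$ exceeds $1/\eta_n$, we find
\[
\Omega_n^2\le C\eta_n+4\int q^2\1[q>1/\eta_n]=o(1/\log n).
\]
Under (T2) we have $\theta>1/2$ outside the exceptional case. The choices of $b$ and $c$ now give $t_n^2=o(1/\log n)$.

To prove (\ref{e6}), condition also on the first sample and put $g_y=\hq(y-\he)-q_b(y-\ve)$. Then $U(y)-\PP_2J_y=(\PP_2-E)g_y$. By (\ref{e3}) and (\ref{e4}),
\[
\sup_yEg_y^2\le C\|\hq-q_b\|_2^2+C\|q_b'\|_2^2\int\Delta^2\,dG=O_p(t_n^2)=o_p(1/\log n).
\]
The definition of $\hq$ and the triangle inequality give $\|\hq^{(i)}\|_2=O_p(b^{-m-i-1/2})$ and $\|\hq'\|=O_p(b^{-m-2})$. The interpolation inequality
\[
\|\hq\|\le C\|\hq\|_2^{1-1/(2i)}\|\hq^{(i)}\|_2^{1/(2i)}
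\]
with $i=m+1$ shows that $\sup_y\|g_y\|=O_p(1/b)$.

For a grid of $n^C$ points, Bernstein's inequality \cite[Lemma 19.33]{V} gives
\[
N^{1/2}E\max_y|(\PP_2-E)g_y|\le C\max_y(Eg_y^2\log n)^{1/2}+C\max_y\|g_y\|\frac{\log n}{N^{1/2}}=o_p(1).
\]
The bound on $\hq'$ extends this to all $|y|\le2n$. For $|y|>2n$ and large $n$, $g_y$ vanishes unless $|\ve|>n$. Then $|Eg_y|=O_p(n^{-2}/b)$, and $\PP_2g_y=0$ for all such $y$ with probability tending to one. This proves (\ref{e6}).

\section{Proof of Theorem \ref{t3}}\label{p4}

If $\kappa=1/2$, take normal errors and a uniform design, and compare $r(x)=x_1$ with $r(x)=x_1+Cn^{-1/2-\epsilon}$. If $(2\beta-1)s<d$, part (a) follows from the case $s=d/(2\beta-1)$, which has a smaller model and the same $\kappa$. So we assume $2(\beta-1)s<d$, and in part (a) also $d\le(2\beta-1)s$.

We give $f$ and $q$ fast oscillations with random local signs. The value $h(0)$ depends on whether the two sign patterns agree or are opposite. The signs in $q$ are produced by small shifts of $r$ whose parity the data cannot reveal. The notation below is local to this section.

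\medskip\noindent\emph{The design.}
Fix a small $\epsilon>0$ and an integer $p>1/\epsilon$, and put $\eta=n^{-\epsilon}$. Let $M\asymp n^{1/(2s+d)}$ be a power of three. Let $J_0$ be the largest power of three not exceeding $M^{\min(s,1)}$. In part (a), let $J$ be the largest power of three not exceeding $M^{\min(s,d)}$. In part (b), let $J=J_0$. Choose a multiple $T$ of $8J$ with $T\asymp M^sn^{(s+2)\epsilon}$. Put $\alpha=T^{-\beta}$ in part (a) and $\alpha=n^{-1/2+\epsilon/4}$ in part (b). For small $\epsilon$ and large $n$,
\begin{equation}\label{par}
\alpha\le T^{-\beta},\qquad n\alpha^2=o(J),\qquad J/T\le n^{-\epsilon},\qquad nM^{-d}T^{-2}\le n^{-2\epsilon}.
\end{equation}
In part (a), the second relation holds because $n\alpha^2=o(M^{d-2(\beta-1)s})$ and $d-2(\beta-1)s\le\min(s,d)$.

Let $u:[0,1]\to[0,1]$ be the continuous function with slopes $\pm M/J_0$ that, on each interval $[(i-1)/J_0,i/J_0]$, traverses this same interval $M/J_0$ times, starting upwards. For $s\ge1$ it is the identity. For $s<1$,
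\[
|u(t)-u(t')|\le\min(M|t-t'|/J_0,\ |t-t'|+2/J_0)\le7|t-t'|^s .
\]
Divide $[0,1]^d$ into $M^d$ congruent cubes $C_k$, and $[0,1]$ into the intervals $I_j=[(j-1)/J,j/J)$. The image of $C_k$ under $x\mapsto u(x_1)$ consists of $J/J_0$ of these intervals. Assign one of them, $I_{j(k)}$, to $C_k$, in such a way that each interval is used $M^d/J$ times. Let $G_0$ have the density
\[
g_0(x)=\frac J{J_0}\1[u(x_1)\in I_{j(k)}]\Big(1+\frac12\cos(\pi Tu(x_1))\Big),\qquad x\in C_k .
\]
Each cube has mass $M^{-d}$, and $u(x_1)$ has the density $1+\frac12\cos(\pi Tz)$ on $[0,1]$.

Let $\Lambda$ be the set of points within $\eta/M$ of the boundary of their cube. Then $G_0(\Lambda)\le3d\eta$. In part (a) we take $G=G_0(\cdot\mid\Lambda^c)$. In part (b) we take $G=G_0$, whose density then lies in $[1/2,3/2]$. In both cases
\begin{equation}\label{layer}
G\le\tfrac76G_0,\qquad n\alpha^2G(\Lambda)\to0 .
\end{equation}

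\medskip\noindent\emph{The regression functions.}
Choose smooth functions $0\le\phi_k\le1$, supported in $C_k$ and equal to one on $C_k\setminus\Lambda$, whose derivatives of order $i$ are $O((M/\eta)^i)$. For $\xi_k\in\{0,\dots,p\}$ put
\[
r_\xi(x)=-u(x_1)-T^{-1}\sum_k\xi_k\phi_k(x).
\]
The second term has $C^s$-norm $O(T^{-1}(M/\eta)^s)=o(1)$, so (R) holds. Its derivative in $x_1$ is $o(M/J_0)$. Thus $r_\xi$ is monotone in $x_1$ on each cube, with absolute slope at least $M/(2J_0)$.

Under $G_0$, the cube $C_k$ therefore contributes at most $3J/M^d$ to the density of $-r_\xi(X)$, and it contributes only on $I_{j(k)}+[0,p/T]$. Each point lies in these sets for at most $2M^d/J$ cubes. Hence $q\le6$ under $G_0$, and $q\le7$ under $G$.

\medskip\noindent\emph{The error densities.}
Let $f_0$ be a smooth, positive, even density that is constant on $[-2,2]$ and proportional to $e^{-|z|}$ for $|z|\ge3$. Let $w$ be the convolution of a smooth density supported in $[0,1/2]$ with two uniform densities on $[0,1/4]$. Its Fourier transform has double zeros at the nonzero multiples of $8\pi$. For $\sigma\in\{-1,1\}^J$ put
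\[
w_\sigma(z)=\sum_j\sigma_jw(Jz-j+1),\qquad f_\sigma(z)=f_0(z)+\alpha\cos(\pi Tz)w_\sigma(z).
\]
Since $8J$ divides $T$, the function $\cos(\pi Tz)w_\sigma(z+t)$ has zero integral and zero first moment for every $t$. Together with $\alpha\le T^{-\beta}$ and $J\le T$, this shows that $f_\sigma$ satisfies (F).

\medskip\noindent\emph{The priors.}
Let $\pi_0$ be the binomial distribution with parameters $p$ and $1/2$, and let $\pi_{\pm1}(i)=(1\pm(-1)^i)\pi_0(i)$. For $\vartheta=\pm1$, draw $\sigma$ uniformly, and then draw the $\xi_k$ independently from $\pi_{\vartheta\sigma_{j(k)}}$. Thus $(-1)^{\xi_k}=\vartheta\sigma_{j(k)}$.

For $x\in C_k\setminus\Lambda$ with $z=u(x_1)\in I_{j(k)}$ we get
\[
f_\sigma(-r_\xi(x))=f_0(0)+\alpha\big(\vartheta\cos(\pi Tz)|w_\sigma(z)|+O(J/T)\big).
\]
On $\Lambda$ the left side is $f_0(0)+O(\alpha)$. Since $\int_0^1\cos(\pi Tz)|w_\sigma(z)|(1+\frac12\cos(\pi Tz))\,dz=1/4$, we have, uniformly on the support of the prior,
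\begin{equation}\label{sep}
h(0)=f_0(0)+\alpha\big(\vartheta/4+o(1)\big).
\end{equation}
We show in three steps that the total variation distance between the two mixtures of sample distributions tends to zero.

\medskip\noindent\emph{Removing the boundary layer.}
Given $X=x\in C_k$, the variable $Y+u(x_1)$ has the density $f_\sigma(z+\xi_k\phi_k(x)/T)$. Replace this by
\[
F_\sigma(z\mid x)=f_0\big(z+\xi_k\phi_k(x)/T\big)+\1[x\notin\Lambda]\,\vartheta\sigma_{j(k)}\,\alpha\cos(\pi Tz)\,w_\sigma(z+\xi_k/T).
\]
On the support of the prior, the two densities agree for $x\notin\Lambda$. For $x\in\Lambda$ their chi-square distance is $O(\alpha^2)$. By (\ref{layer}), the distribution of the sample changes by $o(1)$. Note that $F_\sigma$ is a density for all real $\xi_k\in[0,p]$.

\medskip\noindent\emph{Removing the parity constraints.}
Fix $\vartheta$, $\sigma$ and all shifts except $\xi_k$. Let $\partial$ denote differentiation in $\xi_k$, and put $\ell_i=\partial^iF_\sigma/F_\sigma$ for $1\le i\le p$. These functions are centered, vanish for $x\notin C_k$, and satisfy
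\[
|\ell_i|\le C\big(T^{-i}+\alpha(J/T)^i\big)\le CT^{-1}n^{-(i-1)\epsilon}.
\]
Here we used $\beta\ge1$. By (\ref{par}), $nE\ell_i^2\le Cn^{-2i\epsilon}$.

Let $\Pi$ be the joint density of the $n$ observations. By Leibniz's rule, $\partial^p\Pi/\Pi=\sum_SR_S$, where $S$ runs through the nonempty sets of at most $p$ observations. Each $R_S$ is a fixed linear combination of products, over the observations in $S$, of functions $\ell_i$ whose indices add up to $p$. The $R_S$ are orthogonal, and $ER_S^2\le Cn^{-|S|-2p\epsilon}$. Hence $\|\partial^p\Pi\|_1\le Cn^{-p\epsilon}$.

Integration against $\pi_{\pm1}-\pi_0$ is, up to the factor $\pm2^{-p}$, a difference of order $p$. Replacing the distribution of $\xi_k$ by $\pi_0$ therefore changes the mixture by at most $Cn^{-p\epsilon}$. Doing so for one cube after another costs $CM^dn^{-p\epsilon}=o(1)$.

\medskip\noindent\emph{Averaging over the signs.}
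Now $\xi$ is independent of $\sigma$ and has the same distribution for both values of $\vartheta$. Fix $\xi$, and let $F_0$ be the first term of $F_\sigma$. It does not depend on $\vartheta$. Since $\cos^2(\pi Tz)$ has period $1/T$ and $f_0$ is constant on the support of $w_\sigma$,
\[
\iint\frac{F_\sigma F_{\sigma'}}{F_0}\,dz\,dG=1+C_n\frac{\alpha^2}J\,S_1S_2,
\]
where $C_n$ is bounded and
\[
S_1=J^{-1/2}\sum_j\sigma_j\sigma_j',\qquad S_2=J^{1/2}\sum_j\sigma_j\sigma_j'\sum_{k:\,j(k)=j}G(C_k\setminus\Lambda).
\]
For independent uniform $\sigma$ and $\sigma'$, these are Rademacher sums with variances at most two. The chi-square distance between the mixture over $\sigma$ and the sample distribution under $F_0$ is therefore at most
\[
E\exp\Big(C\frac{n\alpha^2}J(S_1^2+S_2^2)\Big)-1 .
\]
This tends to zero by (\ref{par}) and the sub-Gaussian tails of $S_1$ and $S_2$, uniformly in $\xi$. So both mixtures are within $o(1)$ of the same distribution.

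By (\ref{sep}), an estimator with error at most $\alpha/5$ identifies $\vartheta$. Hence every estimator has an error above $\alpha/5$ with probability at least $1/2-o(1)$ under one of the two priors. In part (a), $\alpha\asymp n^{-\kappa-\beta(s+2)\epsilon}$ with $\epsilon$ arbitrarily small. In part (b), take $a=\epsilon/5$. This proves the theorem.

\end{document}
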